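\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\newenvironment{proof}{\smallskip\noindent{\it Proof.} }
{\hspace{0.1in}\rule{1.5mm}{3.5mm}\medskip}

\title{A finitely generated algebra with no sparse
representation\footnote{AMS Subject Classification: Primary 16S50,
Secondary 46L05, 47L10}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over every field we construct a finitely generated simple algebra that
cannot be represented by matrices with a bounded number of non-zero entries
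in each column. This answers the algebraic form of a question of Manuilov.
A variant of the construction gives a finitely generated $*$-subalgebra of
the CAR algebra that has no non-zero action on any $L^1$-space.
\end{abstract}

\section{Introduction}

We begin with some notation. Algebras are associative, and homomorphisms
need not preserve the unit. For a field $F$ and a set $X$, let $F^{(X)}$
be the $F$-vector space with basis $X$. The support $\supp(v)$ of a vector
$v$ is the set of basis elements occurring in $v$ with a non-zero
coefficient. The {\bf sparsity} of a set $W$ of linear operators on
$F^{(X)}$ is
$$s(W)=\sup_{x\in X}\Big|\bigcup_{a\in W}\supp(ax)\Big|\,.$$
For one operator we write $s(a)=s(\{a\})$. This is the supremum of the
number of non-zero entries in a column of the matrix of $a$. The operators
with $s(a)<\infty$ form an algebra, which we denote by $S(X,F)$.

\begin{defin}
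Let $R$ be an algebra over a field $K$. A {\bf sparse representation} of
$R$ is a $K$-algebra homomorphism $R\to S(X,F)$, where $X$ is any set and
$F$ is any field containing $K$.
\end{defin}

So in a sparse representation of a finitely generated algebra, the
generators act along the edges of a directed graph of bounded out-degree.
There is no other restriction on the graph or on the weights of its edges.

\begin{remark}\label{examples}
Many familiar algebras have faithful sparse representations. The regular
representation is one for (twisted) group and monoid algebras, for
Iwahori--Hecke algebras and for Steinberg algebras of ample groupoids,
which include Leavitt path algebras. The translation algebra of a bounded
degree graph is sparse by definition. The Weyl algebra in characteristic
zero acts sparsely on polynomials. The class is closed under subalgebras
and matrix algebras.
\end{remark}

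Let us recall what is known for general algebras. Goodearl, Menal and
Moncasi \cite{GMM} proved that every algebra of countable dimension is an
algebra of $\N\times\N$ matrices with finitely many non-zero entries in
each row and column. Hannah and O'Meara \cite{HO} showed that the
bandwidth can be made to grow at most linearly.

In the analytic setting, Manuilov \cite{Man} studied the norm closure
$\mathbb{B}_f$ of the bounded operators on $\ell^2(\N)$ that have boundedly
many non-zero entries in each row and column. He asked whether every
separable $C^*$-algebra embeds into $\mathbb{B}_f$. Nishikawa \cite{Ni}
recently proved that the quasidiagonal ones do. Ozawa \cite{Oz} showed that
the non-separable algebra $\prod_n M_n(\C)$ does not embed into the uniform
Roe algebra of any uniformly locally finite metric space. Chifan, Drimbe
and Ioana \cite{CDI} asked the related question whether every separable
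II$_1$ factor embeds into a group factor, and Ma \cite{Ma} gave
non-separable counterexamples.

We study the algebraic form of Manuilov's question: {\it does every
finitely generated algebra have a faithful sparse representation?} We have
not seen this form in print, and we know of no earlier counterexample. The
closest result we know is that of Bilich, Hazrat and Nam \cite{BHN}: in
characteristic zero the Weyl algebra embeds into no Steinberg algebra. The
Weyl algebra is sparse, however. Our main theorem gives a negative answer
over every field.

\begin{theorem}\label{mainthm}
Let $K$ be a field.
\begin{enumerate}
\item There is a finitely generated simple unital $K$-algebra all of whose
sparse representations are zero.
\item Let $J>90$ and $N=2^{2J+2^J}$. There are matrices
$a_1,\dots,a_{13}\in M_N(K)$ with the following property. For every
$m\geq 1$, every field $F\supseteq K$ and every basis of $F^N\otimes F^m$,
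the matrix of some $a_i\otimes 1$ has a column with at least $2^{J/90}$
non-zero entries.
\end{enumerate}
\end{theorem}

In particular, the algebra in the first part embeds into none of the
algebras of Remark \ref{examples}. The bound in the second part is at least
$(\frac12\log_2N)^{1/90}$, and what matters is that it does not depend on
$m$. For $m=1$ one can find matrices that are sparse in no basis by
counting parameters. This count gives nothing for large $m$, because sparse
matrices of size $Nm$ then have more parameters than the $a_i$.

The method also has an analytic version. Recall that the CAR algebra is
the $C^*$-algebra $M_2(\C)\otimes M_2(\C)\otimes\cdots$.

\begin{theorem}\label{l1thm}
The CAR algebra has a finitely generated unital $*$-subalgebra $R$ such
that, for every measure $\mu$, every algebra homomorphism from $R$ to the
bounded operators on $L^1(\mu)$ is zero.
\end{theorem}

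No continuity of the homomorphism is assumed. Theorem \ref{l1thm} limits
the speed at which the generators of $R$ can be approximated by sparse
matrices (Corollary \ref{rate}). It does not decide the questions of
\cite{Man} and \cite{CDI} in their original form, where the approximation
may be arbitrarily slow.

The proofs use a tower of matrix algebras in which each level is the tensor
square of the previous one. Taking the tensor square should roughly square
the sparsity. We show that one suitably chosen sparse element forces a
definite saving at each level, and the savings add up to a contradiction.
This summation over dyadic scales resembles the information transfer method
of P\u{a}tra\c{s}cu and Demaine \cite{PD} for dynamic data structures.
Section \ref{prelim} sets up the tower, and Section \ref{lemmas} contains
the lemmas. We prove Theorem \ref{mainthm} in Section \ref{mainsec} and
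Theorem \ref{l1thm} in Section \ref{l1sec}.

\section{Matrix algebras}\label{prelim}

\subsection{Ranks of tensors}

Let $V$ and $V'$ be finite dimensional vector spaces over $F$. The rank
$\rk\xi$ of $\xi\in V\otimes V'$ is the least number of simple tensors with
sum $\xi$. It is subadditive. If we identify $F^n\otimes F^n$ with the
$n\times n$ matrices, it is the usual rank.

An element $T$ of $M_n(F)\otimes M_n(F)$ is also an operator on
$F^n\otimes F^n$. By $\rk T$ we always mean its rank as a tensor. Let
$e_1,\dots,e_n$ be the standard basis of $F^n$. Since
$(a\otimes b)(e_i\otimes e_k)=ae_i\otimes be_k$, we have
\begin{equation}\label{rankcol}
\rk\big(T(e_i\otimes e_k)\big)\leq \rk T\qquad(1\leq i,k\leq n).
\end{equation}
Every $K$-linear map $f:M_n(K)\otimes M_n(K)\to F$ has the form
$f(c)=\tr(Tc)$ for a unique $T\in M_n(F)\otimes M_n(F)$. If
$f(a\otimes b)=\sum_{k=1}^r g_k(a)h_k(b)$ with $K$-linear maps
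$g_k,h_k:M_n(K)\to F$, then $\rk T\leq r$.

\subsection{The tower}\label{tower}

Put $n_j=2^{2^j}$ and $A_j=M_{n_j}(K)$ for $j\geq 0$. We identify
$A_{j+1}$ with $A_j\otimes A_j$, and $A_j$ with the subalgebra
$A_j\otimes 1$. Let $A=\bigcup_j A_j$. The {\bf flip} $w_j\in A_{j+1}$ is
the operator $\xi\otimes\eta\mapsto\eta\otimes\xi$. It satisfies
$$1\otimes b=w_j(b\otimes 1)w_j\qquad(b\in A_j).$$
Hence $A_J$ is generated by $A_0$ and $w_0,\dots,w_{J-1}$.

\subsection{Gauges}

A {\bf gauge} on an algebra $R$ is a function $\ell:R\to[0,\infty)$ with
$$\ell(a+b)\leq\ell(a)+\ell(b),\qquad \ell(ab)\leq\ell(a)\ell(b).$$
For sets of operators on $F^{(X)}$ we have $s(W+W')\leq s(W)+s(W')$ and
$s(WW')\leq s(W)s(W')$. Also, a set has the same sparsity as its linear
span. So for a sparse representation $\pi$, the function
$a\mapsto s(\pi(a))$ is a gauge, and $s(\pi(W))$ is finite for every finite
dimensional subspace $W$. When $\pi$ is fixed, we write $s(a)$ and $s(W)$
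for these numbers.

\section{Three Lemmas}\label{lemmas}

The Scrambling Lemma provides a special element at each level of the tower.
The Doubling Lemma shows that its sparsity forces a saving. The Distortion
Lemma writes all these elements as short expressions in finitely many
generators.

\subsection{The Scrambling Lemma}

\begin{lemma}[The Scrambling Lemma]\label{scramble}
For every field $K$ and every $n\geq 1$ there is
$u\in M_n(K)\otimes M_n(K)$ such that
$$\rk\xi+\rk(u\xi)\geq \frac{n}{200}$$
for every field $F\supseteq K$ and every non-zero $\xi\in F^n\otimes F^n$.
\end{lemma}

\begin{proof}
We use Roth's diagonal construction of rank-metric codes \cite{Ro}, with a
Gilbert--Varshamov code on each diagonal. If $n\leq 200$, any $u$ will do.
Let $n>200$, $r=\lfloor n/200\rfloor$ and $q=\lfloor n/8\rfloor$.

First we choose $h_1,\dots,h_n\in\{0,1\}^q\subseteq K^q$ such that any $r$
of them are linearly independent. We pick them one by one, avoiding the
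span of any $r-1$ or fewer earlier vectors. A subspace of dimension $k$
projects injectively onto some $k$ coordinates, so it contains at most
$2^k$ points of $\{0,1\}^q$. The number of forbidden points at each step is
therefore at most
$${n\choose r}2^r\leq\Big(\frac{2en}{r}\Big)^r\leq(400e)^{n/200}
<2^{11n/200}<2^q,$$
and the choice is possible. Linear independence persists over $F$.

Regard tensors as $n\times n$ matrices. Let $Z\subseteq K^n\otimes K^n$ be
the subspace defined by the equations
$$\sum_i \xi_{i,i+k}\,h_i=0\qquad(-n<k<n),$$
where $i$ runs over the indices with $1\leq i,\,i+k\leq n$. Let
$Z_F=Z\otimes_KF$ be the space of solutions over $F$.

We claim that every non-zero $\xi\in Z_F$ has rank greater than $n/200$.
Let $k$ be the least integer for which $I=\{i:\xi_{i,i+k}\neq 0\}$ is
non-empty. By the choice of the $h_i$, we have $|I|\geq r+1$. By the
minimality of $k$, we have $\xi_{i,i'+k}=0$ for $i,i'\in I$ with $i'<i$. So
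the submatrix with rows $I$ and columns $I+k$ is triangular with non-zero
diagonal entries. This proves the claim.

The codimension of $Z$ is at most $(2n-1)q<n^2/4$, which is less than
$\dim Z$. Hence there is a linear operator $u$ on $K^n\otimes K^n$ whose
kernel is $Z$ and whose image lies in $Z$. Let $\xi\in F^n\otimes F^n$ be
non-zero. If $u\xi=0$, then $\xi$ is a non-zero element of $Z_F$. Otherwise
$u\xi$ is one. In both cases the claim gives the inequality.
\end{proof}

\subsection{The Doubling Lemma}

\begin{lemma}[The Doubling Lemma]\label{doubling}
Let $M=M_n(K)$, let $w\in M\otimes M$ be the flip, and let $u$ be as in the
Scrambling Lemma. Every sparse representation of $M\otimes M$ satisfies
$$s(M\otimes M)\leq \frac{200}{n}\,\big(1+s(u)\big)\,s(w)^2\,
s(M\otimes 1)^2\,.$$
\end{lemma}

\begin{proof}
Let $\pi:M\otimes M\to S(X,F)$ be the representation. Put
$$P=s(M\otimes 1)\,s(1\otimes M)\leq s(w)^2s(M\otimes 1)^2\,.$$
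Write $[v]_z$ for the coefficient of $z\in X$ in $v\in F^{(X)}$. Define
$T_{z,v}\in M_n(F)\otimes M_n(F)$ by
$$\tr(T_{z,v}\,c)=[\pi(c)v]_z\qquad(c\in M\otimes M).$$
It depends $F$-linearly on $v$.

Fix $x\in X$. For $a,b\in M$ we have
$$[\pi(a\otimes b)x]_z=
\sum_{y\in X}[\pi(a\otimes 1)y]_z\,[\pi(1\otimes b)x]_y\,.$$
Thus $\rk T_{z,x}$ is at most the number of $y$ for which neither factor on
the right vanishes identically. There are at most $s(1\otimes M)$ elements
$y$ for which the second factor does not vanish identically. For each of
them there are at most $s(M\otimes 1)$ elements $z$ for which the first
does not. Hence
\begin{equation}\label{first}
\sum_{z\in X}\rk T_{z,x}\leq P\,.
\end{equation}

Next, $\tr(uT_{z,x}c)=\tr(T_{z,x}cu)=[\pi(c)\pi(u)x]_z$, so
$uT_{z,x}=T_{z,\pi(u)x}$. The vector $\pi(u)x$ is a linear combination of
at most $s(u)$ basis elements. Applying (\ref{first}) to each of them gives
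\begin{equation}\label{second}
\sum_{z\in X}\rk(uT_{z,x})\leq s(u)P\,.
\end{equation}

Now suppose that $z\in\supp(\pi(c)x)$ for some $c\in M\otimes M$. Then
$T_{z,x}\neq 0$, so $\xi=T_{z,x}(e_i\otimes e_k)\neq 0$ for some $i,k$. By
(\ref{rankcol}) and the Scrambling Lemma,
$$\rk T_{z,x}+\rk(uT_{z,x})\geq\rk\xi+\rk(u\xi)\geq\frac{n}{200}\,.$$
By (\ref{first}) and (\ref{second}), there are at most $200(1+s(u))P/n$
such elements $z$. Since $x$ was arbitrary, the lemma follows.
\end{proof}

\subsection{The Distortion Lemma}

The next lemma is a version of the classical way of embedding a countably
generated algebra into a finitely generated one. The generators are placed
on a diagonal and recovered with shifts. We choose shifts that will also
make sense in the CAR algebra.

\begin{lemma}[The Distortion Lemma]\label{distortion} {\ }
\begin{enumerate}
\item Let $c_0,c_1,\ldots\in A$. There is a unital algebra containing $A$
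as a unital subalgebra, and in it a subalgebra $R$ generated by $13$
elements, such that:
\begin{itemize}
\item the four matrix units of $A_0$ are among the generators;
\item $c_j\in R$ for all $j$;
\item if $L\geq 2$ and $\ell$ is a gauge on $R$ that is at most $L$ on the
generators, then $\ell(c_j)\leq L^{3j+4}$ for all $j$.
\end{itemize}
\item For a finite sequence $c_0,\dots,c_{p-1}\in A_J$, the same three
properties hold for a subalgebra $R$ of $M_{2^p}(K)\otimes A_J$, where
$A_J$ is identified with $1\otimes A_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega=\{0,1\}^{\N}$. For binary words $\alpha,\beta$ of equal length,
let $e_{\alpha,\beta}$ be the operator on $K^{(\Omega)}$ that replaces the
prefix $\beta$ by $\alpha$ and kills the sequences not starting with
$\beta$. For words of length $p$, these operators are the matrix units of a
unital copy of $M_{2^p}(K)$, and these copies increase with $p$.

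We work in the algebra of linear operators on $K^{(\Omega)}\otimes A$. The
$e_{\alpha,\beta}$ act on the first factor, and $A$ acts on the second by
left multiplication. Write $1^j$ for the word of $j$ ones, and put
$f_j=e_{1^j0,\,1^j0}$. The computation involves a scalar $\lambda$, which
is $1$ here and will be $2$ in Section \ref{l1sec}. For $i\in\{0,1\}$ let
\begin{equation}\label{gens}
\begin{gathered}
v_i=\sum_{j\geq0}\lambda^{-j}e_{1^j0i,\,1^{j+1}0}\,,\qquad
v_i'=\sum_{j\geq0}\lambda^{-j}e_{1^{j+1}0,\,1^j0i}\,,\\
d=\sum_{j\geq0}\lambda^{-j}f_j\otimes c_j\,.
\end{gathered}
\end{equation}
In each sum at most one term acts non-trivially on a given $\omega\in
\Omega$, so these operators are well defined. Let $R$ be generated by
$v_0,v_1,v_0',v_1',d$, the four operators $e_{i,k}$ with $i,k\in\{0,1\}$,
and the four matrix units of $A_0$.

Put $\Phi(a)=v_0av_0'+v_1av_1'$. None of the words $1^j0$ is a prefix of
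another, and $e_{1^k00,\,1^k00}+e_{1^k01,\,1^k01}=f_k$. Hence, for $c\in A$
and $k\geq 0$,
$$\Phi(f_0\otimes c)=0,\qquad
\Phi(f_{k+1}\otimes c)=\lambda^{-2k}f_k\otimes c\,.$$
It follows that $\Phi^j(d)$ is the sum of $\lambda^{-j^2}f_0\otimes c_j$
and of scalar multiples of the $f_k\otimes c_{j+k}$ with $k\geq1$. Now
$e_{i,0}f_0e_{0,i}=e_{i,i}$, while $e_{i,0}f_k=0$ for $k\geq 1$. Therefore
\begin{equation}\label{recover}
c_j=\lambda^{j^2}\big(e_{0,0}\Phi^j(d)e_{0,0}+
e_{1,0}\Phi^j(d)e_{0,1}\big)\,.
\end{equation}
In particular $c_j\in R$. We have
$\ell(\Phi(a))\leq 2L^2\ell(a)\leq L^3\ell(a)$, so
$\ell(\Phi^j(d))\leq L^{3j+1}$. With $\lambda=1$, formula (\ref{recover})
gives $\ell(c_j)\leq L^{3j+4}$.

For the second part, keep the terms with $j\leq p-2$ in $v_i$ and $v_i'$,
and those with $j\leq p-1$ in $d$. Only words of length at most $p$ occur,
so the generators lie in $M_{2^p}(K)\otimes A_J$. The computation is
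unchanged for $j\leq p-1$.
\end{proof}

\section{The proof of Theorem \ref{mainthm}}\label{mainsec}

Let $u_j\in A_{j+1}$ be given by the Scrambling Lemma with $n=n_j$. Put
$$c_{2j}=w_j,\qquad c_{2j+1}=u_j\qquad(j\geq 0),$$
and let $R$ be the algebra of the Distortion Lemma. It contains $A_0$ and
all the flips, so it contains $A$ as a unital subalgebra.

Suppose that $\pi$ is a non-zero sparse representation of $R$. Let
$L\geq2$ be an upper bound for the sparsity of the $13$ generators, and put
$s_j=s(A_j)$. Since $\pi(1)\neq 0$, we have $s_j\geq 1$ for all $j$. Also
$s_0\leq 4L\leq L^3$. By the Distortion Lemma,
$$s(w_j)\leq L^{6j+4},\qquad 1+s(u_j)\leq 1+L^{6j+7}\leq L^{6j+8}\,.$$
Since $200\leq L^8$, the Doubling Lemma gives
$$s_{j+1}\leq L^{18j+24}\,\frac{s_j^2}{n_j}\,.$$
Let $\sigma_j=2^{-j}\log_2s_j$. As $\log_2n_j=2^j$, this reads
$$\sigma_{j+1}\leq\sigma_j-\frac12+\frac{18j+24}{2^{j+1}}\log_2L\,.$$
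We have $\sigma_0\leq3\log_2L$ and $\sum_{j\geq0}(18j+24)2^{-j-1}=42$.
Summing over $j<J$, we obtain
\begin{equation}\label{final}
0\leq\sigma_J\leq 45\log_2L-\frac{J}{2}\,.
\end{equation}
This is impossible for large $J$, so every sparse representation of $R$ is
zero. The same is then true of every quotient of $R$. The quotient by a
maximal ideal is simple, unital and finitely generated, which proves the
first part.

\smallskip
\noindent
For the second part, apply the finite form of the Distortion Lemma to
$c_0,\dots,c_{2J-1}\in A_J$. We get $13$ elements $a_i$ of
$M_{2^{2J}}(K)\otimes A_J=M_N(K)$. A basis of $F^N\otimes F^m$ turns
$a\mapsto a\otimes 1$ into a non-zero sparse representation of $M_N(K)$.
Let $L$ be the maximum of $2$ and the numbers $s(a_i)$. The derivation of
(\ref{final}) for our $J$ used only $A_0,\dots,A_J$ and
$c_0,\dots,c_{2J-1}$, so it gives $L\geq 2^{J/90}$. Since $J>90$, we have
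$L>2$, and so $L=s(a_i)$ for some $i$.
\hspace{0.1in}\rule{1.5mm}{3.5mm}

\section{The $L^1$ Theorem}\label{l1sec}

In this section $K=\C$ and we prove Theorem \ref{l1thm}. The nuclear norm
takes the place of the rank, and the $L^1$-norm takes the place of the size
of the support.

\subsection{Nuclear norms and a random unitary}

For finite dimensional Hilbert spaces $H,H'$ and $\xi\in H\otimes H'$, let
$\|\xi\|_2$ be the Hilbert space norm, and let
$$\|\xi\|_\wedge=\inf\Big\{\sum_k\|\eta_k\|\,\|\eta_k'\|\;:\;
\xi=\sum_k\eta_k\otimes\eta_k'\Big\}$$
be the nuclear norm. It equals the sum of the singular values of $\xi$, so
$\|\xi\|_\wedge\geq\|\xi\|_2$. We give $M_n(\C)$ the unnormalized
Hilbert--Schmidt norm. For $T\in M_n(\C)\otimes M_n(\C)$ we have
\begin{equation}\label{nuccol}
\Big(\sum_{i,k}\|T(e_i\otimes e_k)\|_\wedge^2\Big)^{1/2}
\leq\|T\|_\wedge\,.
\end{equation}
Indeed, the left side is a norm in $T$, and for $T=a\otimes b$ it equals
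$\|a\|_2\|b\|_2$.

The next lemma is a form of the Kashin decomposition of the trace class due
to Szarek and Tomczak-Jaegermann \cite{ST}. We include a direct proof.

\begin{lemma}\label{kashin}
For every $n\geq1$ there is a unitary $u\in M_n(\C)\otimes M_n(\C)$ with
$$\|T\|_\wedge+\|uT\|_\wedge\geq\frac{\sqrt n}{200}\,\|T\|_2
\qquad\big(T\in M_n(\C)\otimes M_n(\C)\big).$$
\end{lemma}

\begin{proof}
It suffices to find $u$ such that
\begin{equation}\label{vec}
\|\xi\|_\wedge+\|u\xi\|_\wedge\geq\frac{\sqrt n}{200}\,\|\xi\|_2
\qquad(\xi\in\C^n\otimes\C^n).
\end{equation}
Indeed, we can then apply (\ref{vec}) to all the vectors
$T(e_i\otimes e_k)$ and use Minkowski's inequality together with
(\ref{nuccol}). For $n<2000$ take $u=1$. Let $n\geq2000$ and
$r=\lfloor n/2000\rfloor\geq n/4000$.

Let $\Sigma$ be the set of $\eta\in\C^n\otimes\C^n$ with $\rk\eta\leq r$
and $\|\eta\|_2\leq1$. As a matrix, each $\eta\in\Sigma$ is a product $PQ$,
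where $P$ is an $n\times r$ matrix of operator norm at most $1$ and $Q$ is
an $r\times n$ matrix with $\|Q\|_2\leq1$. Both $P$ and $Q$ range over unit
balls of real dimension $2nr$. These balls have $\frac1{32}$-nets with at
most $65^{2nr}$ points. Multiplying the nets, we get a set
$\Sigma_0\subseteq\Sigma$ of at most $65^{4nr}$ points such that every
element of $\Sigma$ is within $\frac1{16}$ of $\Sigma_0$.

Let $u$ be a Haar random unitary. For unit vectors $\eta,\eta'$, the
probability that $|\langle u\eta,\eta'\rangle|>\frac14$ equals
$(15/16)^{n^2-1}$. Since $65^{8nr}(15/16)^{n^2-1}<1$, some $u$ satisfies
$|\langle u\eta,\eta'\rangle|\leq\frac14$ for all
$\eta,\eta'\in\Sigma_0$. Then
$$|\langle u\eta,\eta'\rangle|\leq\frac38\qquad(\eta,\eta'\in\Sigma).$$

Now let $\|\xi\|_2=1$, and let $\eta\in\Sigma$ be obtained from $\xi$ by
keeping its $r$ largest singular values. Each remaining singular value is
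at most $\|\xi\|_\wedge/r$, so $\|\xi-\eta\|_2\leq\|\xi\|_\wedge/\sqrt r$.
Obtain $\eta'\in\Sigma$ from $u\xi$ in the same way. Then
$$1=\langle u\xi,u\xi\rangle\leq
|\langle u\eta,\eta'\rangle|+\|\xi-\eta\|_2+\|u\xi-\eta'\|_2
\leq\frac38+\frac{\|\xi\|_\wedge+\|u\xi\|_\wedge}{\sqrt r}\,.$$
As $\frac58\sqrt r\geq\sqrt n/200$, this proves (\ref{vec}).
\end{proof}

\subsection{Doubling on $L^1$-spaces}

We need one standard property of $L^1=L^1(\mu)$. Let $E$ be a finite
dimensional normed space, so that $L^1(\mu;E)=L^1\otimes E$ as a vector
space. If $\Theta$ is a linear map from $L^1(\mu;E)$ to a normed space,
then
\begin{equation}\label{proj}
\|\Theta(g\otimes e)\|\leq C\|g\|_1\|e\|\ \mbox{ for all $g,e$}
\quad\Longrightarrow\quad\|\Theta\|\leq C\,.
\end{equation}
To see this, note first that $\Theta$ is bounded, because $E$ is finite
dimensional. Simple functions are dense, and a simple function
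$\sum_k1_{Y_k}\otimes e_k$ with disjoint sets $Y_k$ has norm
$\sum_k\mu(Y_k)\|e_k\|$.

Let $\pi$ be a homomorphism from $M=M_n(\C)$ to the bounded operators on
$L^1$. Define $\Lambda_\pi:L^1\to L^1(\mu;M)$ by
$$\tr\big((\Lambda_\pi g)(z)\,a\big)=(\pi(a)g)(z)\qquad(a\in M),$$
and put $t(\pi)=\|\Lambda_\pi\|<\infty$. If $\pi\neq0$, then $\pi(1)$ is a
non-zero idempotent and fixes some $g\neq0$. For this $g$ we have
$|g(z)|=|\tr(\Lambda_\pi g)(z)|\leq\sqrt n\,\|(\Lambda_\pi g)(z)\|_2$.
Hence
\begin{equation}\label{lower}
t(\pi)\geq n^{-1/2}\,.
\end{equation}

\begin{lemma}\label{doubling2}
Let $\pi$ be a homomorphism from $M\otimes M$ to the bounded operators on
$L^1$, and let $\pi_1(a)=\pi(a\otimes1)$. Let $w$ be the flip and let $u$
be as in Lemma \ref{kashin}. Then
$$t(\pi)\leq\frac{200}{\sqrt n}\,\big(1+\|\pi(u)\|\big)\,\|\pi(w)\|^2\,
t(\pi_1)^2\,.$$
\end{lemma}

\begin{proof}
Let $\pi_2(b)=\pi(1\otimes b)=\pi(w)\pi_1(b)\pi(w)$. Then
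$\Lambda_{\pi_2}=(\pi(w)\otimes\id)\Lambda_{\pi_1}\pi(w)$, so (\ref{proj})
gives $t(\pi_2)\leq\|\pi(w)\|^2t(\pi_1)$.

Let $g\in L^1$ and write $\Lambda_{\pi_2}g=\sum_kg_k\otimes b_k$. Then
$\pi_2(b)g=\sum_k\tr(b_kb)g_k$, and therefore
$\pi(a\otimes b)g=\sum_k\tr(b_kb)\pi_1(a)g_k$. This means that
$$\Lambda_\pi=(\Lambda_{\pi_1}\otimes\id)\Lambda_{\pi_2}\,.$$
We apply (\ref{proj}) to $\Lambda_{\pi_1}\otimes\id$, with the nuclear norm
on $M\otimes M$, and get
\begin{equation}\label{nucbound}
\int\|(\Lambda_\pi g)(z)\|_\wedge\,d\mu(z)\leq
t(\pi_1)t(\pi_2)\|g\|_1\,.
\end{equation}
As in the Doubling Lemma,
$u\,(\Lambda_\pi g)(z)=(\Lambda_\pi\pi(u)g)(z)$ almost everywhere. Now
integrate the inequality of Lemma \ref{kashin} for $T=(\Lambda_\pi g)(z)$,
and use (\ref{nucbound}) for $g$ and for $\pi(u)g$. This gives
$$\frac{\sqrt n}{200}\int\|(\Lambda_\pi g)(z)\|_2\,d\mu(z)\leq
\big(1+\|\pi(u)\|\big)\,t(\pi_1)t(\pi_2)\|g\|_1\,,$$
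and the lemma follows.
\end{proof}

\subsection{The proof of Theorem \ref{l1thm}}

Let $u_j\in A_{j+1}$ be the unitary of Lemma \ref{kashin} for $n=n_j$.
Again put $c_{2j}=w_j$ and $c_{2j+1}=u_j$. The $C^*$-completion of
$\big(\bigcup_pM_{2^p}(\C)\big)\otimes A$ is the CAR algebra. The $c_j$ are
unitary, so with $\lambda=2$ the series (\ref{gens}) converge in norm
there, and $v_i'=v_i^*$. Let $R$ be the algebra generated by the $13$
elements listed in the proof of the Distortion Lemma together with $d^*$.
It is a unital $*$-algebra. Formula (\ref{recover}) holds, so
$A\subseteq R$.

Suppose that $\pi$ is a non-zero homomorphism from $R$ to the bounded
operators on $L^1(\mu)$. Let $L\geq 2$ bound the norms of the images of the
generators. By (\ref{recover}),$$\|\pi(c_j)\|\leq2^{j^2}L^{3j+4}\,.$$
Let $t_j=t(\pi|_{A_j})$ and $\tau_j=2^{-j}\log_2t_j$. By (\ref{lower}) we
have $\tau_j\geq-\frac12$ for all $j$. By Lemma \ref{doubling2} there is a
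constant $C$, depending only on $L$, such that
$$\tau_{j+1}\leq\tau_j-\frac14+\frac{C(j+1)^2}{2^j}\,.$$
The last term is summable, so $\tau_j\to-\infty$. This is a contradiction.
\hspace{0.1in}\rule{1.5mm}{3.5mm}

\begin{remark}
The theorem fails for $L^p$ with $1<p<\infty$. The space $L^p[0,1]$
contains a complemented copy of $\ell^2$, so $R$ acts on it faithfully.
\end{remark}

\subsection{Rates of approximation}

For a bounded operator $b$ on $\ell^2(X)$ and $k\geq1$, let $\delta_k(b)$
be the distance, in operator norm, from $b$ to the bounded operators with
at most $k$ non-zero entries in each column. If $b\in\mathbb{B}_f$, then
$\delta_k(b)\to0$.

\begin{corol}\label{rate}
Let $R$ be the algebra of Theorem \ref{l1thm}, with its $14$ generators.
\begin{enumerate}
\item Let $\pi$ be a non-zero representation of $R$ by bounded operators on
$\ell^2(X)$, and let $\alpha>\frac12$. Then
$\sup_kk^\alpha\delta_k(\pi(a))=\infty$ for some generator $a$.
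\item Let $G$ be a discrete group, and let $\pi$ be a non-zero homomorphism
from $R$ to the von Neumann algebra of $G$. Then for some generator $a$ the
Fourier coefficients of $\pi(a)$ are not absolutely summable.
\end{enumerate}
\end{corol}

\begin{proof}
Suppose that $\sup_kk^\alpha\delta_k(b)<\infty$. For $j\geq 0$ choose $b_j$
with at most $2^j$ non-zero entries in each column and with
$\|b-b_j\|\leq C2^{-\alpha j}$. Each column of $b_{j+1}-b_j$ has at most
$2^{j+2}$ non-zero entries and has $\ell^2$-norm at most $2C2^{-\alpha j}$.
Its $\ell^1$-norm is therefore at most $4C2^{(1/2-\alpha)j}$, which is
summable in $j$. So the columns of $b$ are bounded in $\ell^1$-norm, and
$b$ restricts to a bounded operator on $\ell^1(X)$. If this held for the
images of all the generators, then $\pi$ would restrict to a non-zero
representation on $\ell^1(X)$, contrary to Theorem \ref{l1thm}.

If the second statement failed, then $\pi$ would take its values in the
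convolution algebra $\ell^1(G)$. This algebra acts faithfully on itself by
bounded operators, so we would again contradict Theorem \ref{l1thm}.
\end{proof}

\vskip 0.1in
\noindent
{\bf Note:} Our argument needs the relations of the tower to hold exactly,
and it does not pass to norm closures. Indeed, the CAR algebra itself
embeds into $\mathbb{B}_f$. We leave open Manuilov's question for
$\mathbb{B}_f$ and the question of Chifan, Drimbe and Ioana.

\end{document}
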